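\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title[Irreducibility criterion for essentially Speh representations]
{A short proof of the irreducibility criterion \\ for products of essentially Speh representations \\ (case of non-archimedean $GL(n,\A)$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A$ be a central division algebra of finite dimension over a non-archimedean local field. M.~Tadi\'c determined when a product of essentially Speh representations of the groups $GL(n,\A)$ is irreducible. We give a short proof of both directions of his criterion. It uses the Langlands classification, the classical results on products of segments, and the geometric lemma. It does not use the Zelevinsky involution, the M\oe glin--Waldspurger algorithm, intertwining integrals, or any earlier result on Speh representations.
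\end{abstract}

\maketitle

\section{Introduction}

Fix a non-archimedean local field $F$ of any characteristic and a central division $F$-algebra $\A$ of finite dimension. Write $G_n=GL(n,\A)$, and write $\times$ for normalized parabolic induction. To an irreducible cuspidal representation $\rho$ one attaches the character $\nu_\rho$, which is the positive power of the absolute value of the reduced norm for which $\rho\times\nu_\rho\rho$ reduces. For integers $A\le B$ put $[A,B]=\{A,A+1,\dots,B\}$. The segment
$$
[A,B]^{(\rho)}=\{\nu_\rho^x\rho\,;\ x\in[A,B]\}
$$
determines an essentially square integrable representation $\delta([A,B]^{(\rho)})$. It is classical that a product of two such representations reduces exactly when their segments are linked.

Now take integers $A\le B,C\le D$ with $A+D=B+C$. The unique irreducible quotient of
$$
\delta([C,D]^{(\rho)})\times\delta([C-1,D-1]^{(\rho)})\times\dots\times\delta([A,B]^{(\rho)})
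$$
is the essentially Speh representation
$$
u_{ess}\mat ABCD^{(\rho)}.
$$
We call the segments $[A,B],[A+1,B+1],\dots,[C,D]$ its \emph{rows}. The first row is $[A,B]$ and the last row is $[C,D]$. As in \cite{T14}, the symbol $<_{strong}$ between two matrices means strict inequality in each of the four entries. We prove the following main theorem of \cite{T14}.

\begin{theorem}[M.~Tadi\'c]\label{main}
The product $\pi_1\times\pi_2$ of two essentially Speh representations reduces if and only if, for a common $\rho$ and integer entries,
$$
\pi_i=u_{ess}\mat{A_i}{B_i}{C_i}{D_i}^{(\rho)},\qquad i=1,2,
$$
and the following two conditions hold:
\begin{enumerate}
\item $[A_1,D_1]\cup[A_2,D_2]$ is a segment;
\item $\mat{A_1}{B_1}{C_1}{D_1}<_{strong}\mat{A_2}{B_2}{C_2}{D_2}$, or the same with $1$ and $2$ interchanged.
\end{enumerate}
\end{theorem}

Both directions are proved by deleting first rows. For reducibility, we show that irreducibility of $\pi_1\times\pi_2$ survives two kinds of deletion. One of the two always preserves (1) and (2), so we arrive at a pair of linked segments.

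For irreducibility, the main observation concerns the case where the two \emph{first rows} are not linked. Then a single derivative is non-zero on every composition factor of $\pi_1\times\pi_2$, and it sends $\pi_1\times\pi_2$ to a smaller product of the same kind. By induction the smaller product is irreducible, so there is only one composition factor. Contragredients handle the case where the last rows are not linked. In the one remaining case, both the product and its contragredient embed in standard modules. The same embedding gives the second theorem of \cite{T14}.

\begin{theorem}[M.~Tadi\'c]\label{several}
A product $\pi_1\times\dots\times\pi_k$ of essentially Speh representations is irreducible if and only if $\pi_i\times\pi_j$ is irreducible whenever $i<j$.
\end{theorem}

For $\A=F$, the irreducibility half of Theorem \ref{main} is due to C.~M\oe glin and J.-L.~Waldspurger \cite[I.6.3]{MW89}, who used normalized intertwining operators. The unramified case of the theorem follows from the work of B.~Leclerc, M.~Nazarov and J.-Y.~Thibon on canonical bases \cite{LNT}. After \cite{T14}, E.~Lapid and A.~M\'inguez \cite{LM} treated products of Speh representations within a much more general theory.

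Section 2 lists everything that the proofs take from the literature. Section 3 contains three general lemmas, and Section 4 computes the derivatives that we need. Reducibility is proved in Section 5 and irreducibility in Section 6. Section 7 deduces the two theorems. Section 8 compares the argument with earlier ones and says which ideas are borrowed.

\section{Notation}

\subsection{Groups and representations}
Representations are complex, smooth and of finite length. Induction is taken from block upper triangular subgroups. It is exact and associative, and contragredients satisfy $(\pi\times\sigma)\,\tilde{}\cong\tilde\pi\times\tilde\sigma$.

Let $R$ be the direct sum of the Grothendieck groups of the $G_n$, $n\ge0$, with its usual order $\le$. It is a commutative ring under $\times$, whose unit $1$ is the irreducible representation of $G_0$. In particular, the irreducibility of a product does not depend on the order of its factors.

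Let $m^*(\pi)\in R\otimes R$ be the sum of the normalized Jacquet modules of a representation $\pi$ of $G_n$ with respect to the $G_j\times G_{n-j}$, $0\le j\le n$. The geometric lemma \cite{BZ} says that $m^*$ is a ring homomorphism. We also use Frobenius reciprocity, transitivity of Jacquet functors, and the fact that a representation of finite length splits into a direct sum according to cuspidal supports.

\subsection{Segments and the Langlands classification}
Put $\rho_x=\nu_\rho^x\rho$, and call $\{\rho_x;\ x\in\Z\}$ the \emph{line} of $\rho$. Until Section 7 we work on one line and omit the superscript $(\rho)$. Passing to contragredients replaces $\rho$ by $\tilde\rho$ and $[a,b]$ by $[-b,-a]$. We put $[a,a-1]=\emptyset$ and $\delta(\emptyset)=1$.

A segment $[a_1,b_1]$ \emph{precedes} $[a_2,b_2]$ if $a_1<a_2\le b_1+1\le b_2$. Two segments are \emph{linked} if one precedes the other. A \emph{multisegment} is a finite multiset of non-empty segments. Multisets are written additively.

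We need the following standard facts. See \cite{Z} for $\A=F$ and \cite{T90} in general. Local proofs valid in every characteristic are in the appendix of \cite{LM} and in \cite{T16}.

\begin{enumerate}
\item[(P1)] $m^*(\delta([a,b]))=\sum_{y=a}^{b+1}\delta([y,b])\otimes\delta([a,y-1])$.

\item[(P2)] If no two of $\Delta_1,\dots,\Delta_r$ are linked, then $\delta(\Delta_1)\times\dots\times\delta(\Delta_r)$ is irreducible. If $\Delta$ and $\Gamma$ are linked, then in $R$
$$
\delta(\Delta)\times\delta(\Gamma)=L(\Delta+\Gamma)+\delta(\Delta\cup\Gamma)\times\delta(\Delta\cap\Gamma),
$$
with $L$ as in (P3).

\item[(P3)] Enumerate a multisegment $\m=\Delta_1+\dots+\Delta_r$ so that $i<j$ whenever $\Delta_i$ precedes $\Delta_j$. Up to isomorphism,
$$
\lambda(\m)=\delta(\Delta_1)\times\dots\times\delta(\Delta_r)
$$
does not depend on this choice. It has a unique irreducible subrepresentation $L(\m)$, which occurs in it with multiplicity one and is also the unique irreducible quotient of the product in the opposite order. Every irreducible representation supported on the line is some $L(\m)$, and $L(\m)\,\tilde{}\cong L(\tilde\m)$.

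\item[(P4)] A product of irreducible representations supported on pairwise different lines is irreducible.
\end{enumerate}

Note that every non-zero subrepresentation of $\lambda(\m)$ contains $L(\m)$. Note also that the segments with the smallest beginning may be put first in $\lambda(\m)$.

\subsection{Derivatives}
By (P2), the $k$-fold product $\rho_x^k=\rho_x\times\dots\times\rho_x$ is irreducible, so it is the only irreducible representation with its cuspidal support. For $r\in R$, define $\partial_x^{(k)}r\in R$ by requiring that $\rho_x^k\otimes\partial_x^{(k)}r$ be the sum of the terms of $m^*(r)$ with first factor $\rho_x^k$. Put $\partial_x=\partial_x^{(1)}$. Transitivity gives $(\partial_x)^k=k!\,\partial_x^{(k)}$.

Let $X$ be a finite multiset of integers, consisting of $x_1>\dots>x_s$ with multiplicities $k_1,\dots,k_s$. Put
$$
\partial_X=\partial_{x_s}^{(k_s)}\circ\dots\circ\partial_{x_1}^{(k_1)},\qquad \partial_\emptyset=\mathrm{id},
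$$
so that the largest integer is used first. Equivalently, $\partial_X r$ is the coefficient of $\rho_{x_1}^{k_1}\otimes\dots\otimes\rho_{x_s}^{k_s}$ in the appropriate Jacquet module of $r$. These maps are additive and preserve $\le$. Since $m^*$ is multiplicative, the Leibniz rule
\begin{equation}\label{leibniz}
\partial_X(r_1\times r_2)=\sum_{Y+Z=X}\partial_Yr_1\times\partial_Zr_2
\end{equation}
holds for each $\partial_x^{(k)}$, and hence for each $X$. By (P1),
\begin{equation}\label{segment}
\partial_X\delta([a,b])=
\begin{cases}
\delta([a,y-1])&\text{if $X=[y,b]$ with $a\le y\le b+1$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\section{Three general criteria}

\subsection{A criterion for irreducibility}

\begin{lemma}\label{two-embeddings}
If $0\ne\Pi\hookrightarrow\lambda(\m)$ and $\tilde\Pi\hookrightarrow\lambda(\tilde\m)$, then $\Pi\cong L(\m)$.
\end{lemma}

\begin{proof}
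Dualizing $L(\tilde\m)\hookrightarrow\tilde\Pi$ gives a surjection $\Pi\to L(\m)$. By multiplicity one, its kernel does not contain $L(\m)$. The kernel is a subrepresentation of $\lambda(\m)$, so it is zero.
\end{proof}

\subsection{A criterion for non-vanishing}

\begin{lemma}\label{nonzero}
Let $\n$ be a non-empty multisegment, and let $\Gamma_1,\dots,\Gamma_r$ be all its segments with the smallest beginning. Let $X=\Gamma_1+\dots+\Gamma_r$, viewed as a multiset of integers. Then $\partial_XL(\n)\neq0$.
\end{lemma}

\begin{proof}
The representation $\tau=\delta(\Gamma_1)\times\dots\times\delta(\Gamma_r)$ is irreducible by (P2). By (P3), $L(\n)\hookrightarrow\tau\times\lambda(\n_0)$, where $\n_0$ consists of the other segments. Frobenius reciprocity gives $\tau\otimes\sigma\le m^*(L(\n))$ for some irreducible $\sigma$. We have $\partial_X\tau=1$ by \eqref{leibniz} and \eqref{segment}, so transitivity gives $\sigma\le\partial_XL(\n)$.
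\end{proof}

\subsection{A criterion for reducibility}
For a representation $\sigma\ne0$, let $\partial_x^{\max}\sigma$ be the last non-zero term of the sequence $\partial_x^{(k)}\sigma$, $k\ge0$.

\begin{lemma}\label{highest}
If $\sigma_1\times\sigma_2$ is irreducible, then so is $\partial_x^{\max}\sigma_1\times\partial_x^{\max}\sigma_2$.
\end{lemma}

\begin{proof}
Put $\sigma=\sigma_1\times\sigma_2$. By \eqref{leibniz}, the product in question equals $\partial_x^{\max}\sigma$, say $\partial_x^{(k)}\sigma$. The corresponding Jacquet module of $\sigma$ splits according to cuspidal supports, so it has an irreducible quotient $\rho_x^k\otimes\sigma_0$. Since $\sigma$ is irreducible, $\sigma\hookrightarrow\rho_x^k\times\sigma_0$. Maximality of $k$ gives $\partial_x\sigma_0=0$. Therefore
$$
0\ne\partial_x^{(k)}\sigma\le\partial_x^{(k)}(\rho_x^k\times\sigma_0)=\sigma_0.\qedhere
$$
\end{proof}

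\section{Derivatives of essentially Speh representations}

\subsection{Deleting the first row}
Let $\pi=u_{ess}\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. Thus $\pi=L(\m)$, where $\m$ is the sum of the rows. Put
$$
\pi'=u_{ess}\mat{A+1}{B+1}CD\ \text{ if }A<C,\qquad \pi'=1\ \text{ if }A=C.
$$
Since $\delta([A,B])\times\pi'$ is a non-zero subrepresentation of $\lambda(\m)$, we have
\begin{equation}\label{peel}
\pi\hookrightarrow\delta([A,B])\times\pi'.
\end{equation}

\begin{lemma}\label{speh}
We have $\partial_X\pi=0$ unless $X=[y,B]$ with $A\le y\le B+1$. Moreover, $\partial_{[A,B]}\pi=\pi'$.
\end{lemma}

\begin{proof}
We first show that $\partial_x\pi=0$ for $x\ne B$. If no row ends at $x$, then $\partial_x\lambda(\m)=0$. Otherwise there are two consecutive rows $[a,x-1]$ and $[a+1,x]$, and $\partial_x$ kills all the other rows. Replace the product of these two factors of $\lambda(\m)$ by its subrepresentation $\tau=L([a,x-1]+[a+1,x])$. The result still contains $\pi$, so it suffices to see that $\partial_x\tau=0$. By (P2),
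$$
\tau=\delta([a,x-1])\times\delta([a+1,x])-\delta([a,x])\times\delta([a+1,x-1]).
$$
The map $\partial_x$ sends both products to $\delta([a,x-1])\times\delta([a+1,x-1])$, as required.

Consequently, if $X\ne\emptyset$ and $\partial_X\pi\ne0$, then $\max X=B$. Applied to $\pi'$, this shows that $\partial_Y\pi'=0$ for every non-empty $Y$ with $\max Y\le B$. So for $\max X=B$, formulas \eqref{peel} and \eqref{leibniz} give
$$
\partial_X\pi\le(\partial_X\delta([A,B]))\times\pi'.
$$
The first claim now follows from \eqref{segment}. We also get $\partial_{[A,B]}\pi\le\pi'$, and the left side is non-zero by Lemma \ref{nonzero}.
\end{proof}

\subsection{Linked representations}
From now on $\pi_i$ denotes an essentially Speh representation with entries $A_i,B_i,C_i,D_i$. We write $\pi_1\to\pi_2$ if
\begin{equation}\label{precede}
A_1<A_2,\quad B_1<B_2,\quad C_1<C_2,\quad D_1<D_2,\quad A_2\le D_1+1.
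\end{equation}
We call $\pi_1$ and $\pi_2$ \emph{linked} if $\pi_1\to\pi_2$ or $\pi_2\to\pi_1$. This is the same as conditions (1) and (2) of Theorem \ref{main}. If each has one row, it means that these rows are linked.

The contragredient of $\pi_i$ has entries $-D_i,-C_i,-B_i,-A_i$. Thus taking contragredients exchanges first and last rows, and $\pi_1\to\pi_2$ is equivalent to $\tilde\pi_2\to\tilde\pi_1$. The inductions below run over all $\rho$ at once, so that we may pass to contragredients.

\section{Reducibility in the linked case}

\begin{lemma}\label{descent}
Suppose that $B_1<B_2$ and that $\pi_1\times\pi_2$ is irreducible. Then $\pi_1'\times\pi_2$ and $\pi_1'\times\pi_2'$ are irreducible.
\end{lemma}

\begin{proof}
Fix an integer $z$ and apply $\partial_z^{\max},\partial_{z-1}^{\max},\partial_{z-2}^{\max},\dots$ in turn to both factors. Only finitely many steps change anything, and the product stays irreducible by Lemma \ref{highest}.

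By Lemma \ref{speh}, $\pi_i$ is left unchanged if $z<B_i$. If $z\ge B_i$, the same lemma shows that the process differentiates $\pi_i$ exactly once at each of $B_i,B_i-1,\dots,A_i$ and nowhere else, so it ends with $\pi_i'$. Now take $z=B_1$ and $z=B_2$.
\end{proof}

\begin{proposition}\label{red}
If $\pi_1\to\pi_2$, then $\pi_1\times\pi_2$ reduces.
\end{proposition}

\begin{proof}
We use induction on the total number of rows. If each factor has one row, the claim is (P2). Otherwise, replacing $(\pi_1,\pi_2)$ by $(\tilde\pi_2,\tilde\pi_1)$ if necessary, we may assume that $\pi_1$ has at least two rows.

If $\pi_2$ has at least two rows and $A_2\le D_1$, then $\pi_1'\to\pi_2'$ by \eqref{precede}.

If not, then either $(A_2,B_2)=(C_2,D_2)$ or $A_2=D_1+1$. In both cases
$$
A_2>C_1\ge A_1+1\qquad\text{and}\qquad B_2>D_1\ge B_1+1,
$$
so $\pi_1'\to\pi_2$.

By induction, $\pi_1'\times\pi_2'$ or $\pi_1'\times\pi_2$ reduces. Hence $\pi_1\times\pi_2$ reduces by Lemma \ref{descent}.
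\end{proof}

\section{Irreducibility in the non-linked case}

\begin{proposition}\label{irr}
Let $\pi_i=L(\m_i)$, $1\le i\le k$, be essentially Speh representations on one line, no two of which are linked. Put $\m=\m_1+\dots+\m_k$. Then
$$
\Pi:=\pi_1\times\dots\times\pi_k\cong L(\m).
$$
\end{proposition}

\begin{proof}
We use induction on the total number of rows, omitting factors equal to $1$. We may assume that $k\ge2$. Call $\pi_i$ \emph{lowest} if $(A_i,C_i)$ is lexicographically minimal among the pairs $(A_j,C_j)$.

\medskip
\noindent\emph{Step 1. If $\pi_1$ is lowest, then $\pi_1'\times\pi_2\times\dots\times\pi_k$ is irreducible and $\Pi\hookrightarrow\lambda(\m)$.}

Suppose that $\pi_1'\ne1$ and let $j\ge2$. The relation $\pi_1'\to\pi_j$ would imply $\pi_1\to\pi_j$. The relation $\pi_j\to\pi_1'$ would imply $A_j\le A_1$ and $C_j<C_1$, although $\pi_1$ is lowest. So $\pi_1'$ is not linked with $\pi_j$.

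Write $\m=[A_1,B_1]+\m_0$. By induction, $\pi_1'\times\pi_2\times\dots\times\pi_k\cong L(\m_0)$. Since $A_1$ is the smallest beginning in $\m$, \eqref{peel} gives
$$
\Pi\hookrightarrow\delta([A_1,B_1])\times L(\m_0)\hookrightarrow\delta([A_1,B_1])\times\lambda(\m_0)\cong\lambda(\m).
$$
This proves Step 1. As $R$ is commutative, it follows that $L(\m)\le\Pi$ for every order of the factors. It therefore remains to prove that $\Pi$ is irreducible, and for this we may choose the order.

\medskip
\noindent\emph{Step 2. The case $k\ge3$.}

By induction, $\pi_i\times\pi_j\cong L(\m_i+\m_j)\cong\pi_j\times\pi_i$ for $i\ne j$. So the factors of $\Pi$, and those of $\tilde\Pi$, may be permuted without changing the isomorphism class. Step 1 then gives $\Pi\hookrightarrow\lambda(\m)$ and $\tilde\Pi\hookrightarrow\lambda(\tilde\m)$, and Lemma \ref{two-embeddings} applies.

\medskip
\noindent\emph{Step 3. The case $k=2$, when the first rows are not linked.}

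Assume that $\pi_1$ is lowest. Let $L(\n)$ be any composition factor of $\Pi$, and let $X$ be attached to $\n$ as in Lemma \ref{nonzero}. Then $\partial_X\Pi\ge\partial_XL(\n)\ne0$. By \eqref{leibniz} and Lemma \ref{speh}, $\partial_X\Pi$ is the sum of the terms $\partial_{[y_1,B_1]}\pi_1\times\partial_{[y_2,B_2]}\pi_2$ over all decompositions
\begin{equation}\label{decomposition}
X=[y_1,B_1]+[y_2,B_2],\qquad A_i\le y_i\le B_i+1.
\end{equation}
In particular, such a decomposition exists. The multisegments $\n$ and $\m$ have the same cuspidal support. So the smallest beginning in $\n$ is $A_1$, and it occurs twice if $A_1=A_2$ and once if $A_1<A_2$.

Suppose that $A_1=A_2$. Then $X$ contains $A_1$ twice, which forces $y_1=y_2=A_1$ in \eqref{decomposition}. Thus
$$
X=[A_1,B_1]+[A_2,B_2],\qquad \partial_X\Pi=\pi_1'\times\pi_2'.
$$
This product is irreducible by induction, since two representations with the same entry $A$ are not linked.

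Suppose that $A_1<A_2$. Then $X$ is a single segment beginning at $A_1$. This forces $y_1=A_1$, and $[y_2,B_2]$ is empty or begins at $B_1+1$. In the latter case $A_1<A_2\le B_1+1\le B_2$, so the first rows would be linked. Thus
$$
X=[A_1,B_1],\qquad \partial_X\Pi=\pi_1'\times\pi_2.
$$
This product is irreducible by Step 1.

In both cases $X$ does not depend on $\n$. So every composition factor of $\Pi$, counted with multiplicity, makes a non-zero contribution to the same irreducible representation $\partial_X\Pi$. Hence $\Pi$ has length one.

\medskip
\noindent\emph{Step 4. The case $k=2$, when the first rows are linked.}

If the last rows are not linked, apply Step 3 to $\tilde\Pi$. Assume then that they are linked, and number the factors so that $[A_1,B_1]$ precedes $[A_2,B_2]$. Then $A_1<A_2\le D_1+1$ and $B_1<B_2$. If $[C_1,D_1]$ preceded $[C_2,D_2]$, we would have $\pi_1\to\pi_2$. So the last rows are in the opposite order, and $D_2<D_1$.

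Now $\pi_1$ is lowest in $(\pi_1,\pi_2)$ because $A_1<A_2$, and $\tilde\pi_1$ is lowest in $(\tilde\pi_1,\tilde\pi_2)$ because $-D_1<-D_2$. Step 1 applies to both $\Pi$ and $\tilde\Pi$, and Lemma \ref{two-embeddings} finishes the proof.
\end{proof}

\section{The criterion}

\subsection{Two factors}
If $\pi_1$ and $\pi_2$ lie on different lines, then $\pi_1\times\pi_2$ is irreducible by (P4). If they lie on the same line, they can be written with a common $\rho$ and integer entries. Propositions \ref{red} and \ref{irr} then say that the product reduces exactly when they are linked. This proves Theorem \ref{main}.\qed

\subsection{Several factors}
If some $\pi_i\times\pi_j$ reduces, then so does $\pi_1\times\dots\times\pi_k$, since $R$ is commutative. If none reduces, then no two factors on the same line are linked, by Proposition \ref{red}. The product of the factors on each line is irreducible by Proposition \ref{irr}, and (P4) shows that the whole product is irreducible. This proves Theorem \ref{several}.\qed

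\medskip
The application to essentially unitary representations is the same as in \cite{T14}. By the classification of the unitary dual (see \cite{LM} and the references there), every irreducible unitary representation of $G_n$ is a product of essentially Speh representations. This remains true after twisting by a character. Hence $\mathrm{Ind}_P^{G_n}(\varphi\pi)$ is such a product for every irreducible unitary representation $\pi$ and every character $\varphi$ of a Levi factor of $P$. The two theorems decide whether it is irreducible.

\section{Relation with earlier work}

\subsection{The proof of M.~Tadi\'c}
The proof in \cite{T14} rests on the Zelevinsky involution and on the algorithm of \cite{MW86} which computes it. It also quotes the irreducibility theorem of I.~Badulescu, E.~Lapid and A.~M\'inguez \cite{BLM}, and the result of I.~Badulescu \cite{Ba} on products of unitary Speh representations. None of these is used above. The analysis of the algorithm in Sections 5 and 6 of \cite{T14} is replaced by the two inductions in our sections with the same numbers.

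\subsection{The work of E.~Lapid and A.~M\'inguez}
The closest later treatment known to us is \cite{LM}. Its authors first determine the socle of the product of a segment representation with an arbitrary irreducible representation. They extend the resulting irreducibility criterion, which is expressed through the Zelevinsky involution, from segments to Speh representations, and then turn to products of Speh representations. Their results are far more general than the two theorems above. Our proof needs no such preparation, because both of its inductions involve only products of essentially Speh representations.

\subsection{Sources of the ideas}
Lemma \ref{two-embeddings} and Steps 1 and 2 follow the method of \cite[Proposition 8.5]{Z}, as adapted in \cite[I.9]{MW89} and \cite[Lemmas 7.3 and 7.4]{T14}. The irreducibility of $\partial_x^{\max}\sigma$, which is the content of Lemma \ref{highest}, is due to C.~Jantzen \cite{J} and A.~M\'inguez \cite{M}.

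The maps $\partial_X$ are modelled on the derivatives of \cite{BZ}. Lemma \ref{speh} is a small part of the description of Jacquet modules of ladder representations by A.~Kret and E.~Lapid \cite{KL}. C.-H.~Lo \cite[\S3.1]{Lo} deduces its vanishing statement from \cite{KL} by the argument in the second paragraph of our proof.

Bounding the length of a representation by that of a Jacquet module is an old technique; see for instance \cite{T16}. A remark at the end of Section 6 of \cite{T14} records a proposal of A.~M\'inguez to treat nested supports by an induction on Jacquet modules, using a multiplicity one lemma from \cite{BLM}.

The parts that we have not found elsewhere are the count in Step 3, the reduction to it in Step 4, and the descent to two segments in Section 5.

\end{document}
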